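# Global Convergence of Alternating Projection for Phase-Only Interference Nulling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $K$-user interference channel assisted by a passive reconfigurable intelligent surface (RIS) with $N$ unit-modulus elements. Jiang and Yu proposed an alternating projection (AP) algorithm for nulling the $K(K-1)$ cross links and proved that it converges locally. They observed numerically that it succeeds from random starting points once $N$ slightly exceeds $2K(K-1)$. In this paper, we prove global convergence under cascaded Rayleigh fading. With high probability, $2K(K-1)+O(K^{17/9}\log^{1/9}K)$ elements suffice for the unmodified algorithm to converge to an exact null from almost every starting point. In the same regime, the interference power has no spurious local minima, and a deterministic variant of AP runs in polynomial time from every starting point. For $m$ links with i.i.d. Gaussian coefficients, $2m+O(\sqrt{m\log m})$ elements suffice. Direct paths are allowed. Since no null exists when $N\le 2m$, the algorithmic and feasibility thresholds agree to leading order.

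## I. Introduction

Interference alignment gives the $K$-user interference channel $K/2$ degrees of freedom (DoF), at the price of long symbol extensions [1]. An RIS can give all $K$ DoF by canceling the cross links over the air [2]. A passive lossless surface, however, controls only phases. Nulling $m$ links then requires solving $m$ complex linear equations in $N$ unknowns of modulus one, which is a nonconvex problem.

Jiang and Yu [3] proposed to project alternately onto the linear constraints and onto the unit-modulus constraints. Their Theorem 2 gives convergence if a solution exists and the starting point is close enough to it. In their simulations, random starting points succeed when $N$ is slightly larger than $2K(K-1)$, the value suggested by counting equations. They left a global guarantee open [3, Sec. IV-D]. Later work studied the order of the number of elements needed for feasibility [4], [5]. AP remains in use with only the local guarantee [5], [6].

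In this paper, we prove that AP converges globally at the threshold observed in [3]. More specifically, we show that every critical point of the interference power is either an exact null or a strict saddle. We then show that almost no trajectory of AP ends at such a saddle, even where the AP map is discontinuous. Finally, we add a curvature step and obtain a polynomial running time.

Several ideas come from earlier work. Averaging a Hessian over test directions is standard in the analysis of synchronization problems [7], [8]. Montanari and Subag [9] solve random polynomial systems on the sphere by Hessian descent, using $O(\sqrt{d\log d})$ spare variables to make a curvature bound uniform. Our Gaussian theorem uses the same balance between a large deviation bound and a net. Our convergence proof uses the Łojasiewicz argument of [10] and adapts the saddle-avoidance principle of [11], which assumes a smooth iteration.

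Section II gives the models, and Section III describes the algorithms. Section IV states the convergence theorems. Section V compares them with converse bounds and existing results, and Section VI concludes the paper.

*Notations:* $\mathbb T$ is the unit circle, $V=\operatorname{diag}(v)$, and $\Lambda=\operatorname{diag}(\lambda)$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ and $\|\cdot\|_*$ are the Frobenius and nuclear norms. The unsubscripted letters $C,c$ denote positive absolute constants that may change from line to line.

## II. System and Channel Models

Let $h_{qn}$ be the channel from transmitter $q$ to element $n$, and $g_{pn}$ the channel from element $n$ to receiver $p$. Let $d_{pq}$ be the direct channel. With reflection coefficients $v\in\mathbb T^N$, link $(p,q)$ has gain $d_{pq}+\sum_n g_{pn}v_nh_{qn}$.

Fix a set $\mathcal L\subset\{1,\dots,K\}^2$ of $m$ links that contains all cross links. Prescribing the gains on $\mathcal L$ means solving
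$$Av+b=0,\qquad v\in\mathbb T^N. \tag{1}$$
Here $A$ has columns $a_n=(g_{pn}h_{qn})_{(p,q)\in\mathcal L}$, and $b$ lists the direct gains minus the target gains. The problem of [3] has $m=K(K-1)$ and $b=0$. We consider two models.

- **Model C (cascaded Rayleigh):** all $g_{pn}$ and $h_{qn}$ are i.i.d. $\mathcal{CN}(0,1)$.
- **Model G (Gaussian):** $A$ has i.i.d. $\mathcal{CN}(0,1)$ entries, and $m$ is arbitrary.

Path losses that do not depend on $n$ are removed by rescaling the rows of (1). We write
$$k=N-2m,\qquad \kappa=k/N .$$

## III. Algorithms for Phase-Only Nulling

### A. Alternating Projection

Let $A^\dagger=A^H(AA^H)^{-1}$, $Q=A^\dagger A$, and $P=I-Q$. Define
$$z=A^\dagger(Av+b),\qquad \Pi(v)=v-z,\qquad f(v)=\|z\|^2 .$$
Thus $\Pi$ is the orthogonal projection onto $\{w:Aw+b=0\}$. The AP algorithm [3] is
$$v^{t+1}=\operatorname{ph}(\Pi(v^t)),$$
where $\operatorname{ph}(w)_n=w_n/|w_n|$, with an arbitrary phase if $w_n=0$.

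### B. Alternating Projection with Curvature Steps

Write $V^Hz=\lambda+i\nu$ with $\lambda,\nu\in\mathbb R^N$. For real $\theta$, with functions of $\theta$ taken entrywise,
$$f(Ve^{i\theta})=f(v)+2\nu^T\theta+\theta^TH\theta+O(\|\theta\|^3),\qquad H=\operatorname{Re}(V^HQV)-\Lambda. \tag{2}$$
The second algorithm, called AP+, repeats the following steps while $z\ne0$.

1. Form the candidate $\operatorname{ph}(\Pi(v))$.
2. If $H+(\|z\|/N)I$ is not positive definite, find a real unit vector $\theta$ with $\theta^TH\theta\le-\|z\|/N$. Form the two further candidates
$$v^\pm=V\big(\sqrt{1-s^2\theta^2}\pm is\theta\big),\qquad s^2=\|z\|/(6N^{3/2}).$$
3. Move to the candidate with the smallest $f$.

### C. Geometric Interpretation

Suppose that $b=0$ and $v$ is not a solution. Then $\sum_n\lambda_n=f(v)>0$. The real vectors $\theta$ with $AV\theta=0$ form a space of dimension at least $k$, on which $\theta^TH\theta=-\theta^T\Lambda\theta$. If this space is spread evenly over the coordinates, then $\theta^T\Lambda\theta$ is positive on average, so $f$ has negative curvature. The main task is to obtain such a direction for all $v$ at once, because the iterates depend on $A$.

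## IV. Global Convergence

### A. Main Results

We establish three properties of the pair $(A,b)$.

- **(P1)** Problem (1) has a solution. For every invertible $W$, each critical point of $\|W(Av+b)\|^2$ on $\mathbb T^N$ either solves (1) or has a Hessian with a negative eigenvalue.
- **(P2)** From every $v^0\in\mathbb T^N$, AP+ converges to a solution of (1), and $f(v^t)\le(1-N^{-5/2}/12)^tf(v^0)$.
- **(P3)** From almost every $v^0\in\mathbb T^N$, AP converges to a solution of (1).

**Theorem 1 (Cascaded Rayleigh fading).** *There are absolute constants $C,c>0$ such that the following holds in Model C whenever*
$$N-2m\ge CN\Big(\frac{\log N}{K}\Big)^{1/9}. \tag{3}$$
*With probability at least $1-C/m$, (P1) and (P2) hold simultaneously for all $b$ with $\|b\|\le ck$. For each fixed such $b$, (P3) holds almost surely on the same event.*

*Proof:* See Appendix D. ∎

**Theorem 2 (Gaussian coefficients).** *In Model G, the conclusions of Theorem 1 hold with probability at least $1-e^{-cN}$ whenever*
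$$N-2m\ge C\sqrt{N\log N}. \tag{4}$$

*Proof:* See Appendix E. ∎

**Remark 1.** After a change of constants, (3) holds throughout the range
$$2m+CK^{17/9}(\log K)^{1/9}\le N\le e^{cK}.$$
The case $m=K(K-1)$, $b=0$ is the convergence observed in [3].

Pure nulling does not control the desired links. The following corollary prescribes them as well.

**Corollary 1 (Full DoF).** *Consider Model C with $m=K^2$, assume (3), and fix direct channels with $\|(d_{pq})\|_F\le ck/2$. With probability at least $1-C/K^2$, the effective channel matrix can be made equal to $\frac{ck}{2\sqrt K}I$, which gives $K$ DoF. AP converges to such a configuration from almost every starting point.*

*Proof:* The corresponding vector $b$ has norm at most $ck$. ∎

### B. A Deterministic Sufficient Condition

Let $C_0\ge1\ge c_1>0$ be the absolute constants of Lemma 3 below, and put $c_0=c_1/C_0$. For $T\subset\{1,\dots,N\}$ and $\lambda\in\mathbb R^T$, call $(T,\lambda)$ *admissible* if $|T|\ge2m+k/2$ and
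$$\|\lambda\|\le\sqrt N,\qquad \min_n\lambda_n\ge-\sqrt{3/\kappa},\qquad \sum_n\lambda_n\ge \frac{c_0k}{24},\qquad \sum_n\max(\lambda_n,0)\ge\frac{c_0N}{8}.$$

**Definition 1.** The matrix $A$ is *regular* if it satisfies the following two conditions.

- **(R1)** $\|A\|\le C_0\sqrt N$, and $\|A^Hy\|_1\ge c_1N\|y\|$ for all $y\in\mathbb C^m$.
- **(R2)** For every $v\in\mathbb T^N$ and every admissible $(T,\lambda)$, some unit vector $\theta\in\mathbb R^T$ satisfies $\sum_{n\in T}a_nv_n\theta_n=0$ and $\theta^T\Lambda\theta\ge N^{-1/2}$.

**Lemma 1.** *If $A$ is regular, $k\ge2$, $N\ge1/c_0$, and $\|b\|\le c_0c_1k/24$, then (P1) and (P2) hold.*

*Proof:* See Appendix A. ∎

**Lemma 2.** *Fix $b$. Assume $k\ge K$ in Model C, or $k\ge1$ in Model G. Almost surely, (P1) implies (P3).*

*Proof:* See Appendix B. ∎

**Lemma 3.** *Let $N\ge2m$. In Model G, (R1) holds with probability at least $1-2e^{-N}$. In Model C with $\log N\le K/4$, with probability at least $1-C/m$, (R1) holds and all the vectors $g_n=(g_{pn})_p$ and $h_n=(h_{qn})_q$ have norm at most $2\sqrt K$.*

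*Proof:* See Appendix C. ∎

## V. Comparison with Converse Bounds and Existing Results

### A. Converse Bounds

The following proposition makes the equation count of [3] rigorous.

**Proposition 1.** *Consider Model G, or Model C with $N\ge K$. For fixed $b$, problem (1) almost surely has no solution if $N<2m$. If $b=0$, the same is true for $N=2m$.*

*Proof:* In Model C, condition on $(h_{qn})$, which has rank $K$, and let $G=(g_{pn})$. In Model G, let $G=A$. Then (1) says that $GV$ lies in a fixed affine subspace $\mathcal E$ of real codimension $2m$. The feasible matrices $G$ therefore lie in a smooth image of $\mathcal E\times\mathbb T^N$, which is null if $N<2m$. If $b=0$, we may take $v_1=1$, which removes one dimension. ∎

Under (R1), a solution also requires $\|b\|=\|Av\|\le C_0N$. Hence the term $2m$ in our theorems is optimal, and the allowed size of $b$ is optimal in order when $\kappa$ is bounded away from zero.

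### B. Comparison with Existing Results

The local theorem of [3] assumes both feasibility and a nearby starting point. Theorems 1 and 2 need neither assumption. The feasibility theorem of [3] concerns line-of-sight channels and uses a number of elements exponential in $K^2$.

The work [5] approximates the cascaded coefficients by Gaussians and gives order-level feasibility conditions. Theorem 1 treats the product channel exactly and also controls the algorithm. We do not use the criterion of [5, Theorem 2], which involves only the distance from the affine space to the origin. Proposition 1 with $b=0$ shows that such a criterion needs a further restriction on $N$.

### C. Computational Complexity

Symmetric Gaussian elimination either certifies positive definiteness in Step 2 of AP+ or returns the required $\theta$. Each iteration therefore takes $O(N^3)$ real arithmetic operations and square roots. By (P2), AP+ reaches $\|Av+b\|\le\varepsilon$ in $O(N^{11/2}\log(N/\varepsilon))$ operations for $\varepsilon\le1$.

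## VI. Conclusion

We have shown that alternating projection solves the phase-only nulling problem globally, with asymptotically as few elements as feasibility permits. A deterministic variant does so in polynomial time. We have not bounded the number of iterations of unmodified AP. Line-of-sight channels and the lower-order window just above $N=2m$ are also not covered.

## Appendix A: Proof of Lemma 1

By (R1), $\|A^\dagger\|\le1/(c_1\sqrt N)$, and every $z\in\operatorname{range}(A^H)$ satisfies $\|z\|_1\ge c_0\sqrt N\|z\|$.

For invertible $W$, let $y=W^HW(Av+b)$, $z=A^Hy$, and $V^Hz=\lambda+i\nu$. The choice $W=(AA^H)^{-1/2}$ gives the quantities of Section III. Since $b^Hy=(A^\dagger b)^Hz$,
$$\sum_n\lambda_n=\|W(Av+b)\|^2-\operatorname{Re}(b^Hy)\ge-\|A^\dagger b\|\,\|z\|. \tag{5}$$

**Claim.** *If $z\neq0$ and $\|\nu\|\le c_0\|z\|/2$, then some real unit vector $\theta$ satisfies $AV\theta=0$ and $\theta^T\Lambda\theta\ge\|z\|/N$.*

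To prove the claim, rescale $z$ so that $\|z\|=\sqrt N$. Let $\alpha_+$ and $\alpha_-$ be the sums of the positive and negative parts of $\lambda$. We have $\alpha_++\alpha_-\ge\|z\|_1-\|\nu\|_1\ge c_0N/2$. By (5), $\alpha_+-\alpha_-\ge-c_0k/24$. In particular, $\alpha_+\ge c_0N/8$.

Obtain $T$ by deleting the $\lfloor k/2\rfloor$ most negative coordinates, or all negative coordinates if there are fewer. Let $\rho=\lfloor k/2\rfloor/N\ge\kappa/3$. The remaining entries are at least $-\rho^{-1/2}$. At least a fraction $\rho$ of $\alpha_-$ has been deleted, so
$$\sum_{n\in T}\lambda_n\ge\Big(1-\frac\rho2\Big)(\alpha_+-\alpha_-)+\frac\rho2(\alpha_++\alpha_-)\ge\frac{c_0k}{24}.$$
Thus $(T,\lambda|_T)$ is admissible, and (R2) proves the claim.

*Proof of (P1).* Expansion (2) holds for $\|W(Av+b)\|^2$ with quadratic term $\|WAV\theta\|^2-\theta^T\Lambda\theta$. At a critical point that is not a solution, $\nu=0$ and $z\ne0$. The claim then gives negative curvature. Consequently, a global minimizer solves (1).

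*Proof of (P2).* Let $z=A^\dagger(Av+b)$ and $w=\Pi(v)$. Then $\|z\|\le2\sqrt N$ and $|w_n|\le3\sqrt N$.

Suppose first that $\|\nu\|>c_0\|z\|/2$. Since $\bar v_nw_n=1-\lambda_n-i\nu_n$,
$$f(v)-f(\operatorname{ph}(w))\ge2\sum_n\big(|w_n|-(1-\lambda_n)\big)\ge\frac{\|\nu\|^2}{3\sqrt N}\ge\frac{c_0^2f(v)}{12\sqrt N}\ge\frac{f(v)}{12N^{5/2}}.$$

Otherwise, the claim shows that Step 2 finds a vector $\theta$. Put $\phi=1-\sqrt{1-s^2\theta^2}$. Entrywise, $0\le\phi\le s^2\theta^2$ and $|\phi-s^2\theta^2/2|\le s^4\theta^4/2$. Averaging over the two signs gives
$$\begin{aligned}\tfrac12\big(f(v^+)+f(v^-)\big)&=f(v)-2\lambda^T\phi+\|QV\phi\|^2+s^2\|QV\theta\|^2\\&\le f(v)+s^2\theta^TH\theta+3\sqrt N s^4\le\Big(1-\frac1{12N^{5/2}}\Big)f(v).\end{aligned}$$

This proves the rate. Each step has length at most $2\max(\|z\|,s)$, which decays geometrically. The iterates therefore converge to a zero of $f$. ∎

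## Appendix B: Proof of Lemma 2

*Step 1: Generic position.* In both models, a column lies in any given complex hyperplane with probability zero. Hence, almost surely, every $m$ columns are independent, and a nonzero $b$ is not in the span of any $m-1$ columns.

Consider the trigonometric polynomial
$$J(v)=\det\operatorname{Re}\big(\operatorname{diag}(\Pi(v))^HPV\big).$$
The value $J(\mathbf 1)$ is rational in the real and imaginary parts of the channel coefficients. It is therefore almost surely nonzero if it is nonzero for one instance.

Take $A$ block diagonal, with blocks $(\beta e^{2\pi ijn/N'})_{1\le j\le m',\,0\le n<N'}$ where $N'>2m'$. One block suffices in Model G. In Model C, use one block for each receiver $p$, with $g_n$ equal to the $p$-th unit vector; this is possible because $k\ge K$. Then $A\mathbf 1=0$. Also $\operatorname{range}(A^H)$ contains no nonzero real vector, since the frequencies $1,\dots,m'$ and $-1,\dots,-m'$ are distinct modulo $N'$. As $\beta\to\infty$, we get $J(\mathbf 1)\to\det\operatorname{Re}P>0$.

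Thus $\{J=0\}$ is almost surely a null set. Off this set, $w=\Pi(v)$ has no zero entry. The Jacobian determinant of the AP map in angular coordinates is then $J(v)/\prod_n|w_n|^2\ne0$. It follows that preimages of null sets under the AP map are null.

*Step 2: Convergence to a critical point.* Let $w^t=\Pi(v^t)$ and $s_t=\|w^{t+1}-w^t\|$, and assume $w^0\ne0$, which holds for almost every $v^0$. By Pythagoras and the definition of $v^{t+1}$,
$$f(v^t)-f(v^{t+1})\ge s_t^2,\qquad \|\nu(v^{t+1})\|\le s_t .$$
Let $f_\infty=\lim f(v^t)$ and $e_t=f(v^t)-f_\infty$. If some $e_t$ vanishes, then $w^t$ is eventually constant.

Otherwise, apply the Łojasiewicz inequality to the analytic function $f$ on the compact torus. It gives $\vartheta\in(0,1)$ and $M$ such that $e_t^\vartheta\le M\|\nu(v^t)\|\le Ms_{t-1}$ for large $t$. By concavity,
$$2s_t\le s_{t-1}+\frac{s_t^2}{s_{t-1}}\le s_{t-1}+\frac{M}{1-\vartheta}\big(e_t^{1-\vartheta}-e_{t+1}^{1-\vartheta}\big).$$
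Hence $\sum_t s_t<\infty$, and $w^t$ converges to some $w$ with $Aw+b=0$.

If $b=0$, then $\|w^t\|^2=N-f(v^t)$ is nondecreasing, so $w\neq0$. For any $b$, Step 1 now shows that the set $Z=\{n:w_n=0\}$ has at most $N-m$ elements. Every nonzero vector in $\operatorname{range}(A^H)$ has at least $N-m+1$ nonzero entries, so $P$ is injective on $\mathbb C^Z$.

The entries of $v^t$ outside $Z$ converge, and so does $Pv^t=w^t+A^\dagger b$. Therefore $v^t$ converges to some $v$. It satisfies $\Pi(v)=Dv$, where $D=\operatorname{diag}(|w_n|)$. Thus $v$ is critical, and $\Lambda=I-D$. With $E=\operatorname{Re}(V^HPV)\succeq0$, we have
$$H=D-E,\qquad D+E\succ0,$$
where the last inequality follows from the injectivity on $\mathbb C^Z$.

*Step 3: Saddles attract a null set.* Suppose that such a limit $v$ is not a solution. By (P1), $D-E$ has a negative eigenvalue. Consecutive iterates $Ve^{i\theta}$ and $Ve^{i\theta'}$ satisfy
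$$\operatorname{Im}\Big(\operatorname{diag}(Ve^{i\theta'})^H\,\Pi(Ve^{i\theta})\Big)=0 .$$
The left side is smooth even when $Z\ne\emptyset$, and its linearization at the origin is $E\theta-D\theta'$.

Choose linear coordinates in which the quadratic forms $D+E$ and $E$ are $I$ and $\operatorname{diag}(\gamma_j)$. Then $0\le\gamma_j\le1$, and some $\gamma_j$ exceeds $1/2$. Fix a small $\varepsilon>0$. For two trajectories in a small enough neighborhood $U$ of $v$, the consecutive differences $x,x'$ satisfy
$$(1-\gamma_j)x_j'=\gamma_jx_j+\zeta_j,\qquad\|\zeta\|\le\varepsilon(\|x\|+\|x'\|).$$
Split $x=(x_u,x_s)$ according to whether $\gamma_j>1/2$. Choose $\gamma\in(1/2,1)$ no larger than any $\gamma_j>1/2$. Then
$$(1-\gamma)\|x_u'\|\ge\gamma\|x_u\|-\|\zeta\|,\qquad\|x_s'\|\le\|x_s\|+2\|\zeta\| .$$

Suppose that $\|x_u\|\ge\|x_s\|$. For $\varepsilon\le1/4$, the bounds above give $\|\zeta\|\le6\varepsilon(\|x_u\|+\|x_u'\|)$. For small enough $\varepsilon$, it follows that $\|x_u'\|\ge\rho\|x_u\|$ with a fixed $\rho>1$, and that $\|x_u'\|\ge\|x_s'\|$. A nonzero difference of this kind would grow without bound.

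Hence any two trajectories that stay in $U$ forever have $\|x_u\|\le\|x_s\|$. Their starting points lie on a Lipschitz graph over a proper subspace, which is null. Countably many such neighborhoods cover all non-solution limits. Step 1, applied to the iterates of the AP map, completes the proof. ∎

## Appendix C: Proof of Lemma 3

From here on we use three standard facts [14], [15].

- An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$. It deviates from its mean or median by $Lt$ in a given direction with probability at most $e^{-t^2/2}$.
- The vector of singular values is $1$-Lipschitz in the Frobenius norm.
- The singular values of an $a\times r$ real standard Gaussian matrix, $a\ge r$, lie in $[\sqrt a-\sqrt r-t,\sqrt a+\sqrt r+t]$ except with probability $2e^{-t^2/2}$.

In Model C and for unit $y$, the variable $y^Ha_n$ is conditionally $\mathcal{CN}(0,\sum_j\omega_j|\xi_j|^2)$ given $h_n$. Here $\omega$ is a probability vector and the $\xi_j$ are i.i.d. $\mathcal{CN}(0,1)$. Jensen's inequality gives
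$$\mathbb E|y^Ha_n|^4\le4,\qquad \mathbb E|y^Ha_n|^{-3/2}\le\Gamma(1/4)^2<14 .$$
Both bounds also hold in Model G.

*Upper bound.* In Model G, $\|A\|\le C_0\sqrt N$ except with probability $e^{-N}$. In Model C, each $g_n$ or $h_n$ has norm above $2\sqrt K$ with probability at most $e^{-K}$.

We use the following consequence of [12, Theorem 1]. Let $X_1,\dots,X_{N'}\in\mathbb R^d$ be i.i.d., centered and isotropic, with $N'\ge2d$, and let their unit marginals have fourth moments at most $16$. Then, with probability at least $1-1/d$,
$$\Big\|\sum_nX_nX_n^T\Big\|\le C\big(N'+\max_n\|X_n\|^2\big).$$
Apply this to $X_n=\sqrt2(\operatorname{Re}a_n,\operatorname{Im}a_n)$, after appending $N$ independent columns. Except with probability $4Ne^{-K}$, all $\|X_n\|^2\le32K^2\le32N$. Hence $\|A\|\le C_0\sqrt N$ with the stated probability.

*Lower bound.* If $\|A^Hy\|_1\le tN$, then at least $3N/4$ entries have modulus at most $4t$. For fixed unit $y$ and small $t$, this has probability at most
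$$2^N\big(14(4t)^{3/2}\big)^{3N/4}\le(Ct^{9/8})^N .$$
The unit sphere has a $t/(2C_0)$-net of size at most $(5C_0/t)^N$, since $2m\le N$. For a small absolute $t$, the union bound is at most $e^{-N}$. Together with the upper bound, this gives (R1) with $c_1=t/2$. ∎

## Appendix D: Proof of Theorem 1

For large $C$, condition (3) implies the numerical hypotheses of Lemmas 1–3. It remains to prove (R2). We show that the kernel projector has a nearly constant diagonal, uniformly in $v$ and $T$.

*Step 1: Truncation.* Project each $g_n$ and $h_n$ onto the ball of radius $2\sqrt K$, and let $\tilde a_n$ be the resulting column. On the event of Lemma 3, nothing changes.

Fix $v$ and $T$ with $|T|\ge2m+k/2$. Let $B$ have columns $x_n\in\mathbb R^{2m}$, $n\in T$, formed from the real and imaginary parts of $v_n\tilde a_n/K$. By phase invariance, these columns are i.i.d., and their law does not depend on $v$. They satisfy $\|x_n\|\le4$. As a function of the underlying real standard Gaussians, $B$ is $(2/\sqrt K)$-Lipschitz in the Frobenius norm.

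Unitary invariance gives $\mathbb Ex_nx_n^T=\sigma^2I$. Moreover,
$$\mathbb E\min(\|g_n\|^2,4K)\ge K-\frac{\mathbb E\|g_n\|^4}{16K}\ge \frac K2 .$$
Hence $\sigma^2\ge1/(8K^2)\ge1/(8N)$.

*Step 2: Smoothing the kernel projector.* Let $R_0$ be the orthogonal projector onto $\ker B$, and let $\tau=\varepsilon\kappa^5$ for a small absolute $\varepsilon$. Define
$$R=\tau(B^TB+\tau I)^{-1},\qquad S=\tau\operatorname{tr}(BB^T+\tau I)^{-1},\qquad p=1-\frac{2m}{|T|}\ge\frac\kappa2 .$$
Let $\bar p$ be the common mean of the diagonal entries of $R$, and put $Y=\|\operatorname{diag}R-\bar p\mathbf 1\|$.

We have $0\preceq R_0\preceq R\preceq I$, $\operatorname{tr}R=p|T|+S$, and $\operatorname{tr}R_0\ge p|T|$. Therefore $\|\operatorname{diag}(R-R_0)\|\le\sqrt S$. Also $\|\operatorname{diag}R-(p+S/|T|)\mathbf 1\|\le Y$, because the average is the best constant approximation. Since $S\le|T|$,
$$\|\operatorname{diag}R_0-p\mathbf 1\|\le Y+2\sqrt S. \tag{6}$$

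Both terms on the right are Lipschitz in $B$. Differentiating $R$ and using $\|B(B^TB+\tau I)^{-1}\|\le1/(2\sqrt\tau)$ gives $\|dR\|_F\le\tau^{-1/2}\|dB\|_F$. The quantity $\sqrt S$ is the Euclidean norm of the singular values transformed by $u\mapsto\sqrt{\tau/(u^2+\tau)}$, a $\tau^{-1/2}$-Lipschitz map.

Thus $Y$, $\sqrt S$ and each $R_{nn}$ are $\ell$-Lipschitz in the Gaussians, with $\ell=2/\sqrt{K\tau}$. In particular, $\mathbb EY\le\ell\sqrt N$. By (3), $\ell\le1$ once $C$ is large in terms of $\varepsilon$.

*Step 3: The typical size of $S$.* Fix $n\in T$, and let $G=(\sum_{j\ne n}x_jx_j^T+\tau I)^{-1}$. The Sherman–Morrison formula gives $R_{nn}=1/(1+q)$, where $q=x_n^TGx_n$. Conditionally on the other columns, $q$ has mean
$$\mu=\sigma^2\operatorname{tr}G\ge S/(8N\tau).$$
The function $\sqrt q$ is $\ell$-Lipschitz, so its conditional variance is at most one. Its conditional mean $\eta$ therefore satisfies $\eta^2\ge\mu-1$.

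By Chebyshev's inequality, $\sqrt q<\eta/2$ has conditional probability at most $4/\eta^2$. Hence the conditional mean of $1/(1+q)$ is at most $\min(1,8/\eta^2)\le\min(1,9/\mu)$. It follows that
$$\kappa/2\le p\le\bar p\le\mathbb E\min(1,72N\tau/S).$$
With $S_0=288N\tau/\kappa$, we obtain $\Pr(S\le S_0)\ge\kappa/4$.

*Step 4: Uniformity.* Let $t=\sqrt{6N\log N}$. Since $\kappa/4>e^{-t^2/2}$, concentration and Step 3 give $\mathbb E\sqrt S\le\sqrt{S_0}+\ell t$. Thus, except with probability $2N^{-3N}$,
$$Y+2\sqrt S\le2\sqrt{S_0}+6\ell t .$$

Take a union bound over all $T$ and over a grid of mesh $1/N$ in each phase. There are at most $(14N)^N$ choices, so the total failure probability is at most $2N^{-N}$. Moving $v$ to the nearest grid point changes $B$ by at most $4/\sqrt N$ in the Frobenius norm. It therefore changes $Y+2\sqrt S$ by at most $\ell t$.

Let $C$ be the constant in (3). By (6), for all $v$ and $T$,
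$$\|\operatorname{diag}R_0-p\mathbf 1\|\le2\sqrt{S_0}+7\ell t\le\Big(34\sqrt\varepsilon+\frac{35}{\sqrt{\varepsilon C^9}}\Big)\kappa^2\sqrt N\le\frac{c_0\kappa^2\sqrt N}{96},$$
where we first choose $\varepsilon$ and then $C$.

*Step 5: Conclusion.* For admissible $(T,\lambda)$,
$$\operatorname{tr}(\Lambda R_0)\ge p\sum_n\lambda_n-\|\lambda\|\,\frac{c_0\kappa^2\sqrt N}{96}\ge\frac{c_0\kappa^2N}{96}.$$
Since $\operatorname{rank}R_0\le N$, some unit $\theta\in\ker B$ has $\theta^T\Lambda\theta\ge c_0\kappa^2/96$. By (3) and $N\ge K^2$, this is at least $N^{-1/2}$. This proves (R2). ∎

## Appendix E: Proof of Theorem 2

Again it suffices to prove (R2). Condition (4) lets us assume that $N$ is large.

Fix $v$ and an admissible $(T,\lambda)$. Let $B$ be the real $2m\times|T|$ matrix formed from the columns $\sqrt2\,v_na_n$. It is standard Gaussian, and its kernel has dimension $k'=|T|-2m\ge k/2$.

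By admissibility and Cauchy–Schwarz, the set $\mathcal J=\{n:\lambda_n\ge c_0/16\}$ has at least $(c_0/16)^2N$ elements. Put
$$r=\lfloor (c_0/16)^2k\rfloor,\qquad s=\lfloor\delta r/\log N\rfloor,$$
where $\delta$ is a small absolute constant. Then $r\le|\mathcal J|$, $s\ge1$, and $2r+s\le k'$.

*Step 1: Gaussian singular values.* For $a\ge r$, an $a\times r$ standard Gaussian matrix has at least $3r/4$ singular values above $\sqrt a/40$, except with probability $e^{-car}$.

To see this, keep the first $\lfloor7r/8\rfloor$ columns. With probability at least $1/2$, all their singular values $\sigma_j$ exceed $\sqrt a/20$. The Euclidean norm of the vector with entries $\max(\sqrt a/20-\sigma_j,0)$ is thus a $1$-Lipschitz function with median zero. If the assertion fails, this function is at least $c\sqrt{ar}$.

*Step 2: One positive direction.* Let $G=(G_1,G_2)$ be standard Gaussian, with two blocks of size $|T|\times r$. Put $X=G^T\Lambda G$ and $X_{12}=G_1^T\Lambda G_2$. Let $(u_j,u_j')$ be the pairs of singular vectors of $X_{12}$. Summing the quadratic form of $X$ over the unit vectors $(u_j,u_j')/\sqrt2$ gives
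$$r\lambda_{\max}(X)\ge\tfrac12\operatorname{tr}X+\|X_{12}\|_* . \tag{7}$$

Given $G_1$, the matrix $X_{12}$ has the law of $(G_1^T\Lambda^2G_1)^{1/2}Z$, where $Z$ is an $r\times r$ standard Gaussian matrix. The singular values of this product dominate those of $(c_0/16)G_{\mathcal J}Z$, where $G_{\mathcal J}$ consists of the rows of $G_1$ in $\mathcal J$. By Step 1 for both factors, at least $r/2$ of them exceed $c\sqrt{rN}$. Hence $\|X_{12}\|_*\ge c_2r^{3/2}\sqrt N$ for an absolute $c_2>0$, except with probability $2e^{-cr^2}$.

For the trace we use [13, Lemma 1]. For weights $\omega_j\ge0$ and independent standard Gaussians $\xi_j$, the sum $\sum_j\omega_j(\xi_j^2-1)$ exceeds $2\|\omega\|\sqrt x+2\|\omega\|_\infty x$ with probability at most $e^{-x}$. It falls below $-2\|\omega\|\sqrt x$ with probability at most $e^{-x}$.

Apply this to the positive and negative parts of $\lambda$. Since $\mathbb E\operatorname{tr}X\ge0$, except with probability $2e^{-x}$,
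$$\operatorname{tr}X\ge-4\sqrt{2rNx}-2x\sqrt{3/\kappa}.$$
For $x=cr^2$ with $c$ small, the right side is at least $-c_2r^{3/2}\sqrt N$. By (7),
$$\Pr\big(\lambda_{\max}(X)<c_2\sqrt{rN}/2\big)\le4e^{-cr^2}. \tag{8}$$

*Step 3: Many positive directions.* The kernel of $B$ is uniformly distributed. We can therefore couple $B$ with a $|T|\times(2r+s)$ standard Gaussian matrix $G$ whose columns lie in $\ker B$. Except with probability $e^{-cN^{6/5}}$, we have $\|G\|^2\le N^{6/5}$, and hence $\|G^T\Lambda G\|\le N^2$.

The subspaces of codimension $s$ in $\mathbb R^{2r+s}$ have an $N^{-3}$-net of size $N^{Csr}$, obtained by discretizing a basis of the orthogonal complement. Apply (8) on each subspace of the net. For small $\delta$, the union bound is at most $e^{-ck^2}$.

Every subspace of codimension $s$ then contains a unit vector on which $G^T\Lambda G$ is at least $c\sqrt{rN}$. By the min-max principle, $\ker B$ contains a subspace $\mathcal E$ of dimension $s+1$ on which
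$$\theta^T\Lambda\theta\ge c\sqrt{rN}\,N^{-6/5}\|\theta\|^2\ge2N^{-1/2}\|\theta\|^2. \tag{9}$$

*Step 4: Few small singular values.* Suppose that $s$ of the $2m$ singular values of $B$ are at most $1/N$. Then the $s\times s$ principal minors of $(BB^T)^{-1}$ sum to at least $N^{2s}$, so one of them is at least $N^s$.

By Gram–Schmidt, the reciprocal of each such minor is a product of independent $\chi^2$ variables with $k'+1,\dots,k'+s$ degrees of freedom. For $d\ge k'\ge8$,
$$\mathbb E(\chi_d^2)^{-k'/4}=2^{-k'/4}\,\frac{\Gamma(d/2-k'/4)}{\Gamma(d/2)}\le1 .$$
By Markov's inequality, the event has probability at most $N^{s-sk'/4}\le e^{-ck^2}$.

*Step 5: Uniformity.* Take all sets $T$, a grid of mesh $N^{-3}$ in each phase, and an $N^{-2}$-net of the admissible vectors $\lambda$. There are at most $e^{7N\log N}$ choices. By (4), except with probability $e^{-N}$, each choice has a subspace satisfying (9) and fewer than $s$ singular values at most $1/N$.

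Now take any $v'$ and any admissible $(T,\lambda')$, with associated matrix $B'$. Let $(v,T,\lambda)$ be the nearest net point. By (R1), $\|B'-B\|\le CN^{-5/2}$. Thus $B'$ has fewer than $s$ singular values below $1/(2N)$.

Choose a unit $\theta\in\mathcal E$ orthogonal to the corresponding right singular vectors. Its projection $\theta'$ onto $\ker B'$ satisfies
$$\|\theta-\theta'\|\le2N\|B'\theta\|=2N\|(B'-B)\theta\|\le CN^{-3/2}.$$
By (9),
$$\theta'^T\Lambda'\theta'\ge2N^{-1/2}-C/N-N^{-2}\ge N^{-1/2}.$$
Since $\|\theta'\|\le1$, normalizing $\theta'$ proves (R2). ∎
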